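# Optimal key lengths for maximal-correlation secrecy and entropic security

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and El Gamal located the key length needed for maximal correlation $\rho$ between roughly $2\log(1/\rho)$ and $2\log(1/\rho)+2$ bits. We determine the optimum exactly when the ciphertext length is unrestricted. When the ciphertext is $r$ bits longer than the message, we show that it is $2\log(1/\rho)+2\log(1+2^{-r/2})+o(1)$. We then extend the converse to the weaker notion of entropic security. This proves the conjecture of Dodis and Smith that key length $n-t+2\log(1/\varepsilon)$ is optimal up to an additive constant whenever it is below $n$. For the guessing advantage we also find the sharp constant. Finally, we prove the corresponding lower bound for quantum encryption.

## 1. Model and previous results

Logarithms are to base 2. A *cipher* $\mathcal E$ has $N=2^n$ messages and a key that is uniform on $K$ values. Its key length is $s=\log K$, which need not be an integer. Encryption may use private randomness, the ciphertext alphabet is finite, and $\mathrm{Dec}(k,\mathrm{Enc}(k,m))=m$ always.

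Let $\rho(\mathcal E)$ be the maximal correlation between a uniform message $M$ and its ciphertext $C$:
$$\rho(\mathcal E)^2=\max\{\mathbb E[\mathbb E(\phi(M)\mid C)^2]:\ \mathbb E\phi(M)=0,\ \mathbb E\phi(M)^2=1\}.$$
For $M\sim p$ and a function $f$, the eavesdropper's *advantage* is
$$\max_g \Pr\{g(C)=f(M)\}-\max_i\Pr\{f(M)=i\}.$$
Put $T=2^t$, where $0\le t\le n$. Let $\mathrm{Adv}_t(\mathcal E)$ be the largest advantage over all $f$ and all $p$ with $\max_m p(m)\le 1/T$. Let $\mathrm{Adv}^{\rm bit}_t(\mathcal E)$ be the same maximum over two-valued $f$.

A cipher that is $(t,\varepsilon)$-entropically secure, in the sense of either Russell and Wang [2] or Dodis and Smith [3], has $\mathrm{Adv}^{\rm bit}_t\le\varepsilon$. Lower bounds on $\mathrm{Adv}^{\rm bit}_t$ therefore apply to both definitions.

**Maximal correlation.** Li and El Gamal [1] proved that $\rho^2\ge 1/K-1/N$. They achieved $\rho\le 2\sqrt{K-1}/K$ using Ramanujan graphs. Bipartite Ramanujan graphs also suffice, and these now exist in all sizes and degrees [6].

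With exactly $N$ ciphertexts, a cipher is a regular bipartite graph, so this construction is asymptotically optimal by the Alon–Boppana bound [8]. At the other extreme, the analysis of the hashing cipher in [3] gives, in effect, $\rho^2\le1/K$ with $2n$-bit ciphertexts.

**Entropic security.** Key length $n-t+2\log(1/\varepsilon)+O(1)$ suffices [3]. This also follows from the result of [1] that maximal correlation $\rho$ implies $(t,\rho\sqrt{N/T})$-entropic security.

The best lower bounds I know are those of [3]: $n-t$ for general ciphers, and $n-t+\log(1/\varepsilon)-O(1)$ for public-coin ciphers. Dodis and Smith conjectured that their upper bound is tight. See [1, Remark 2] for the conjecture and [5] for a later account of the known bounds.

**Quantum encryption.** Desrosiers and Dupuis [4] proved the upper bound $n-t+2\log(1/\varepsilon)+O(1)$ and the lower bound $n-t-1$.

## 2. New results

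For $K\le N$, define the *list cipher* as follows. The ciphertext is a list of $K$ distinct messages. The true message is placed in position $k$, and the other positions are filled uniformly at random.

**Theorem 1 (exact optimum).** Among all ciphers with $K\le N$ keys, the list cipher simultaneously minimizes $\rho$, $\mathrm{Adv}_t$ and $\mathrm{Adv}^{\rm bit}_t$ for every $t$. Moreover,
$$\min_{\mathcal E}\rho(\mathcal E)^2=\frac{N-K}{K(N-1)}. \tag{1}$$
If $T$ is an even integer, then
$$\min_{\mathcal E}\mathrm{Adv}^{\rm bit}_t(\mathcal E)=\frac{N}{2KT}\,\mathbb E|W|,\qquad W=|S\cap A|-|S\cap B|. \tag{2}$$
Here $A,B$ are fixed disjoint sets of $T/2$ messages, and $S$ is a uniformly random set of $K$ messages.

**Theorem 2 (every ciphertext length).** Let $K\ge4$ and $L\ge1$ be integers, and put
$$\Lambda=\frac{\sqrt{K-1}+\sqrt{KL-1}}{K\sqrt L},\qquad h=\Big\lfloor\frac n{2s+2}\Big\rfloor .$$
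If $h\ge1$, every cipher with at most $LN$ ciphertexts satisfies
$$\rho(\mathcal E)\ge \frac{h^{-1/h}}{1+2/h}\,\Lambda .$$
For every $n$, some cipher with $LN$ ciphertexts satisfies $\rho(\mathcal E)\le\Lambda$.

Consequently, if $\rho\to0$ and $n/\log(1/\rho)\to\infty$, the least key length achieving maximal correlation at most $\rho$ with $(n+r)$-bit ciphertexts is
$$2\log(1/\rho)+2\log(1+2^{-r/2})+o(1),$$
uniformly over integers $r\ge0$.

The new part of Theorem 2 is the converse for $L>1$, where the cipher may have arbitrary degrees, weights and ciphertext probabilities. The construction is an application of [7].

**Theorem 3 (the Dodis–Smith conjecture).** Let $0\le t\le n$ and $0<\varepsilon\le1/4$. Every cipher with $\mathrm{Adv}^{\rm bit}_t\le\varepsilon$ has
$$s\ge\min\{\,n-2,\ \ n-t+2\log(1/\varepsilon)-6\,\}.$$

Together with [3] and the one-time pad, this shows that the optimal key length for entropic security is $\min\{n,\ n-t+2\log(1/\varepsilon)\}+O(1)$.

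Let $e_j$ be the expected maximum of $j$ independent standard Gaussians, and put $\kappa=e_5/\sqrt5\approx0.5201$.

**Theorem 4 (sharp constants).** If $\mu=KT/N\to\infty$ and $K/N\to0$, then
$$\min_{\mathcal E}\mathrm{Adv}_t=\frac{\kappa+o(1)}{\sqrt\mu},\qquad \min_{\mathcal E}\mathrm{Adv}^{\rm bit}_t=\frac{1+o(1)}{\sqrt{2\pi\mu}}.$$
One polynomial-time cipher attains both asymptotics.

Consequently, if $\varepsilon\to0$ and $t-2\log(1/\varepsilon)\to\infty$, the least key length with $\mathrm{Adv}_t\le\varepsilon$ is
$$n-t+2\log(1/\varepsilon)+2\log\kappa+o(1),\qquad 2\log\kappa\approx-1.886 .$$
For $\mathrm{Adv}^{\rm bit}_t$, the constant is $-\log(2\pi)\approx-2.651$.

The proof shows that, against an optimal cipher, the eavesdropper's best target is asymptotically a function with five equally likely values.

For the last result we use the model of [4]. A quantum cipher consists of channels $\mathcal E_k$ on an $n$-qubit register $X$, each with finite-dimensional output and an exact decoding channel. Write $\mathcal E=K^{-1}\sum_k\mathcal E_k$. The cipher is *$(t,\varepsilon)$-indistinguishable* if there is a state $\Omega$ such that
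$$\|(\mathcal E\otimes\mathrm{id})(\varphi^{XY})-\Omega\otimes\varphi^Y\|_1\le\varepsilon$$
whenever $H_\infty(X|Y)_\varphi\ge t$. This entropy condition means that $\varphi^{XY}\le2^{-t}I\otimes\sigma^Y$ for some state $\sigma^Y$.

**Theorem 5 (quantum converse).** Let $-n\le t\le n-1$ and $0<\varepsilon\le1/64$. Every $(t,\varepsilon)$-indistinguishable quantum cipher has
$$s\ge\min\{\,2n,\ \ n-t+2\log(1/\varepsilon)\,\}-13 .$$

Up to the additive constant, this matches [4] and the quantum one-time pad.

## 3. Proof of Theorem 1

In the list cipher, the order of the list is uniform and tells the eavesdropper nothing. Her view is therefore equivalent to a uniformly random $K$-set $S$ containing the message:
$$\Pr(S\mid m)=\binom NK^{-1}\frac NK\,\mathbf 1\{m\in S\}. \tag{3}$$

**Simulation.** Take any cipher $\mathcal E$. For each ciphertext $c$, fix a $K$-set $\mathcal L(c)$ containing $\mathrm{Dec}(k,c)$ for every $k$. Let $\sigma$ be an independent uniform permutation of the messages, and set
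$$C=\mathrm{Enc}(k,\sigma(M)),\qquad S=\sigma^{-1}(\mathcal L(C)).$$
Condition on $M$, $\sigma(M)$ and $C$. Then $\sigma$ is uniform among the permutations with the given value at $M$, and $\sigma(M)\in\mathcal L(C)$. So $S$ is a uniform $K$-set containing $M$, and it has the law (3).

**Advantage.** It follows that the advantage for $(p,f)$ against the list cipher is at most the average over $\sigma$ of the advantage for $(p\circ\sigma^{-1},f\circ\sigma^{-1})$ against $\mathcal E$. Permuting preserves $\max p$ and the number of values of $f$. This proves optimality for both advantages.

**Correlation.** Let $M$ be uniform, and let $\phi(M)$ have mean 0 and variance 1. Then $\mathbb E(\phi(M)\mid S)$ is the mean of a sample of size $K$ drawn without replacement. Hence, for every such $\phi$,
$$\frac{N-K}{K(N-1)}=\mathbb E[\mathbb E(\phi(M)\mid S)^2]\le\mathbb E[\mathbb E(\phi(M)\mid\sigma,C)^2]\le\rho(\mathcal E)^2 .$$
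This proves (1) and shows that the list cipher attains it.

**Formula (2).** Let $f$ take values $\pm1$, and put $\nu(m)=p(m)f(m)$. We may assume $\sum_m\nu(m)\ge0$. Write $\nu(S)=\sum_{m\in S}\nu(m)$, with $S$ a uniform $K$-set. By (3), the advantage against the list cipher is
$$F(\nu)=\frac N{2K}\big(\mathbb E|\nu(S)|-\mathbb E\nu(S)\big)=\frac NK\,\mathbb E\max\{-\nu(S),0\}.$$
The function $F$ is symmetric, convex, and nonincreasing in each coordinate.

We have $|\nu(m)|\le1/T$, the negative entries of $\nu$ sum to at least $-1/2$, and the total sum is nonnegative. So the sum of the $j$ smallest entries of $\nu$ is at least
$$-\min\{j,\ T/2,\ N-j\}/T .$$
For $\nu^*=(\mathbf 1_A-\mathbf 1_B)/T$, equality holds for every $j$.

By the standard characterization of weak majorization [14, Chapters 2 and 5], $\nu$ is then coordinatewise at least some convex combination of permutations of $\nu^*$. Therefore $F(\nu)\le F(\nu^*)=\frac N{2KT}\mathbb E|W|$. Since $\nu^*$ is itself admissible, (2) follows. ∎

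## 4. Proof of Theorem 2

Comparison with the universal cover is the classical approach to Alon–Boppana bounds. Related bounds are known for biregular graphs [9], unweighted irregular graphs [10], weighted graphs of large girth [11], and graphs with equal weighted degrees [12]. Averaging over directed edges, as in Step 3 below, is in the spirit of Hoory [10].

### Step 1: the graph of a cipher

Let $M$ be uniform, write $\rho=\rho(\mathcal E)$, and discard ciphertexts of probability zero. Form a bipartite multigraph with one edge $e=(k,c)$ for each key $k$ and ciphertext $c$. This edge joins $c$ to $m=\mathrm{Dec}(k,c)$. Define
$$p_e=\Pr\{\text{key}=k,\ C=c\},\qquad \pi(v)=\sum_{e\ni v}p_e,\qquad w_e=\frac{p_e}{\sqrt{\pi(m)\pi(c)}} .$$
Edges of weight zero are allowed. The pair $(k,c)$ determines the message, so $p_e\le1/(NK)$. We have $\pi(m)=1/N$ and $\pi(c)=\Pr\{C=c\}\le1/N$.

Let $\mathbf A$ be the adjacency matrix with weights $w_e$. Its off-diagonal block has top singular value 1, with singular vectors $\sqrt\pi$ on each side, and its second singular value is $\rho$ [13]. Hence
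$$(\mathbf A^{2j})_{vv}\le\pi(v)+\rho^{2j}.$$
The definition of $h$ gives $(2K)^{2h}\le N$. In particular $K\le N/2$, so (1) gives $\rho^2\ge1/(2K)$. Thus $1/N\le\rho^{2j}$ for $j\le2h$, and
$$(\mathbf A^{2j})_{vv}\le2\rho^{2j}\qquad(0\le j\le2h). \tag{4}$$

### Step 2: a truncated walk recursion

For a vertex $v$ and an edge $e\ni v$, consider walks of length $2j$ in the universal cover that start and end at a fixed lift of $v$ and avoid the lift of $e$ at that vertex. Let $a_j(v,e)$ be their total weight. Distinct walks project to distinct closed walks, so $a_j(v,e)\le(\mathbf A^{2j})_{vv}$.

Write $v'$ for the endpoint of $e'$ other than $v$. We have $a_0=1$, and splitting a walk at its first return gives
$$a_{j+1}(v,e)=\sum_{e'\ni v,\ e'\ne e}w_{e'}^2\sum_{i=0}^j a_i(v',e')\,a_{j-i}(v,e).$$

Set $z=h^{-1/h}/\rho$ and $g(v,e)=\sum_{j<h}a_j(v,e)z^{2j}\ge1$. By the recursion and (4),
$$1+z^2g(v,e)\sum_{e'\ni v,\ e'\ne e}w_{e'}^2\,g(v',e')\ \le\ \sum_{j<2h}a_j(v,e)z^{2j}\ \le\ g(v,e)+2h(\rho z)^{2h}.$$
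The last term equals $2/h$. Dividing by $g(v,e)\ge1$ gives
$$\frac1{g(v,e)}+z^2\sum_{e'\ni v,\ e'\ne e}w_{e'}^2\,g(v',e')\le1+\frac2h. \tag{5}$$

### Step 3: averaging

We weight the two sides of the graph differently. Put
$$\alpha(m,e)=p_e,\qquad\alpha(c,e)=\pi(c)/K .$$
Then $\sum_{e\ni v}\alpha(v,e)=\pi(v)$ for every $v$, so the total weight is 2.

Multiply (5) by $\alpha(v,e)$ and sum over all incident pairs $(v,e)$. If $e$ has endpoints $u$ and $v$, the terms involving $g(u,e)$ are
$$\frac{\alpha(u,e)}{g(u,e)}+z^2w_e^2\big(\pi(v)-\alpha(v,e)\big)g(u,e)\ \ge\ 2zw_e\sqrt{\alpha(u,e)\big(\pi(v)-\alpha(v,e)\big)}.$$
Put $b_e=Np_e\in[0,1/K]$. When $u$ is the ciphertext, the right side equals $2zp_e\sqrt{(1-b_e)/K}$. When $u$ is the message, it equals $2zp_e\sqrt{b_e(K-1)/K}$. The ciphertext probabilities have cancelled, and we obtain
$$1+\frac2h\ \ge\ \frac z{N\sqrt K}\sum_e\psi(b_e),\qquad \psi(b)=b\sqrt{1-b}+\sqrt{K-1}\;b^{3/2}.$$

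For $K\ge4$ and $0<b\le1/4$,
$$\psi''(b)=\frac{3\sqrt{K-1}}{4\sqrt b}-\frac1{\sqrt{1-b}}-\frac b{4(1-b)^{3/2}}>2.5-1.2-0.1>0 .$$
There are at most $KLN$ edges, and $\sum_e b_e=N$. Pad the sum with zeros to exactly $KLN$ terms and apply Jensen's inequality:
$$1+\frac2h\ \ge\ zL\sqrt K\,\psi\Big(\frac1{KL}\Big)=z\Lambda .$$
This is the claimed lower bound.

### Step 4: construction and key length

Gribinski and Marcus [7] proved that there is a bipartite multigraph with $N$ left vertices of degree $KL$, $LN$ right vertices of degree $K$, and second singular value at most $\sqrt{K-1}+\sqrt{KL-1}$.

Split each left vertex into $L$ copies of degree $K$. By König's theorem, the resulting $K$-regular bipartite multigraph is a union of $K$ perfect matchings. To encrypt $m$ with key $k$, choose a random copy of $m$ and follow the $k$th matching. To decrypt, follow that matching back. The normalized joint probability matrix is the biadjacency matrix divided by $K\sqrt L$, so $\rho(\mathcal E)\le\Lambda$.

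Finally, take $L=2^r$. Uniformly in $L$,
$$\Lambda=(1+L^{-1/2})K^{-1/2}\big(1-O(1/K)\big).$$
This gives the stated upper bound on the least key length. That key length is then $o(n)$, so $h\to\infty$, and $K\to\infty$ by (1). The converse now gives the matching lower bound. ∎

## 5. Proof of Theorem 3

The factor $\varepsilon^{-2}$ comes from anticoncentration of a random sample, as in the extractor lower bounds of [15]. Theorem 1 makes this argument available for every cipher.

Assume $K\le N/4$, since otherwise $s>n-2$. Let $T'=2\lceil T/2\rceil$, so that $T\le T'\le\min\{2T,N\}$. Security at $T$ implies security at $T'$, so we may apply (2) with $T'$. Put
$$\mu'=KT'/N,\qquad y=\frac{N-K}{N-1}\ge\frac34 .$$

Pair the elements of $A$ with those of $B$. Let $J$ count the pairs with exactly one element in $S$. Given $J$, the variable $W$ is a sum of $J$ independent uniform signs. Hence
$$\mathbb EW^2=\mathbb EJ=y\mu'=:v,\qquad \mathbb EW^4=v+3\,\mathbb E[J(J-1)].$$

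We claim that $\mathbb E[J(J-1)]\le v^2$. This is trivial if $T'=2$. Otherwise $N\ge4$, and
$$\frac{\mathbb E[J(J-1)]}{v^2}=\frac{T'-2}{T'}\cdot\frac{(K-1)(N-K-1)}{K(N-K)}\cdot\frac{N(N-1)}{(N-2)(N-3)}.$$
The first factor is at most $(N-2)/N$. The second equals $1-\frac{N-1}{K(N-K)}$, which is at most $(N-2)^2/N^2$. The product is therefore at most $\frac{(N-1)(N-2)^2}{N^2(N-3)}\le1$, which proves the claim.

Hölder's inequality gives $(\mathbb EW^2)^3\le(\mathbb E|W|)^2\,\mathbb EW^4$. Therefore $\mathbb E|W|\ge v/\sqrt{1+3v}$, and (2) yields
$$\varepsilon\ge\frac{y}{2\sqrt{1+3y\mu'}} .$$
Rearranging, and using $y\ge3/4$ and $\varepsilon\le1/4$,
$$3\mu'\ge\frac y{4\varepsilon^2}-\frac1y\ge\frac3{16\varepsilon^2}-\frac1{12\varepsilon^2}=\frac5{48\varepsilon^2}.$$
So $\mu'\ge1/(32\varepsilon^2)$, and $K\ge N/(64\,T\varepsilon^2)$. ∎

## 6. Proof of Theorem 4

Let $Z_1,Z_2,\dots$ be independent standard Gaussians, with distribution function $\Phi$.

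**Lemma 6.** The ratio $e_j/\sqrt j$ is largest at $j=5$.

*Proof.* We have $e_1=0$ and $e_2=1/\sqrt\pi$. The classical values [17] are:

| $j$ | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|
| $e_j$ | 0.56419 | 0.84628 | 1.02938 | 1.16296 | 1.26721 |
| $e_j/\sqrt j$ | 0.3989 | 0.4886 | 0.5147 | 0.5201 | 0.5173 |

Put $d_j=j(e_j-e_{j-1})=\int j\,\Phi^{j-1}(1-\Phi)$. This is the expectation of the decreasing function $(1-\Phi)/\Phi'$ at $\max_{i\le j}Z_i$. Hence $d_j$ decreases with $j$.

For $j\ge7$ we get $d_j\le d_6<0.63<e_6/2\le e_{j-1}/2$. Thus
$$e_j<e_{j-1}\Big(1+\frac1{2j}\Big)<e_{j-1}\sqrt{\frac j{j-1}}.\qquad∎$$

### Lower bound

By Theorem 1 it suffices to attack the list cipher. Fix $j\in\{2,5\}$. Let $p$ be uniform on $\lceil T\rceil$ messages. Let $f$ split them into $j$ classes whose sizes differ by at most one, with class 1 largest.

For a uniform $K$-set $S$, put $X_i=\frac NK\,p(S\cap f^{-1}(i))$. By (3), the advantage is $\mathbb E\max_i(X_i-X_1)$.

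Fix a nonzero vector $(c_i)$ with $\sum_i c_i=0$. Then $\sqrt\mu\sum_i c_iX_i$ is a sum over $S$ of terms of size $O(\mu^{-1/2})$. Its mean is $O(\sqrt\mu/T)$, which tends to 0 because $T\ge\mu$. Its variance tends to $\sum_i c_i^2/j$ because $K/N\to0$.

A sum over a sample without replacement is asymptotically normal when its terms are uniformly negligible compared with its standard deviation [16]. By the Cramér–Wold device,
$$\big(\sqrt\mu\,(X_i-X_1)\big)_{i\le j}\ \Rightarrow\ \big((Z_i-Z_1)/\sqrt j\big)_{i\le j}.$$
By Fatou's lemma, the advantage is at least $(e_j/\sqrt j-o(1))/\sqrt\mu$. Taking $j=5$ and $j=2$ gives the two lower bounds.

### Upper bound

We use the hashing cipher of [3] with a higher degree of independence. Identify messages with the field $\mathbb F_N$ and keys with $K$ of its elements. Choose a uniform polynomial $R$ of degree less than $q$, and send
$$(R,\ m+R(k)).$$
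The ciphertext has $(q+1)n$ bits. We let $q\to\infty$ arbitrarily slowly, with $q\ge4$.

Fix an admissible pair $(p,f)$. Label the values of $f$ so that their probabilities satisfy $p_1\ge p_2\ge\cdots$, padding with zeros. Let $(R,Y)$ be uniform on the ciphertext space. The variables $U_k=Y-R(k)$ are uniform and $q$-wise independent. Now put
$$X_i=\frac NK\sum_k p(U_k)\mathbf 1\{f(U_k)=i\},\qquad V_i=\sqrt\mu\,(X_i-p_i).$$
Then $X_i$ is the density of $\Pr\{f(M)=i,\ C=\cdot\}$ with respect to the uniform measure. So $\mathbb EX_i=p_i$, and the advantage is $\Delta=\mathbb E\max_i(X_i-X_1)$.

Each summand of $X_i$ lies in $[0,1/\mu]$. For each $k$, the summand is nonzero for at most one $i$. Four-wise independence therefore gives
$$\mathbb EV_i^2\le p_i,\qquad \mathbb E(V_i-V_{i'})^2\le p_i+p_{i'},\qquad \mathbb EV_i^4\le3p_i^2+p_i/\mu. \tag{6}$$

Take any sequence of instances, and pass to a subsequence realizing $\limsup\sqrt\mu\,\Delta$. By a diagonal argument, we may assume that $p_i\to\bar p_i$ for every $i$.

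*Case 1: $\bar p_1=0$.* By (6),
$$\sqrt\mu\,\Delta\le\mathbb E\max_i|V_i|\le(3p_1+1/\mu)^{1/4}\to0 .$$

*Case 2: $\bar p_1>0$.* Let $j$ be the number of indices with $\bar p_i=\bar p_1$, so that $\bar p_1\le1/j$. For some fixed $\gamma>0$, eventually $p_1-p_{j+1}\ge\gamma$. Then
$$\sqrt\mu\,\Delta\le\mathbb E\max_{i\le j}(V_i-V_1)+\mathbb E\big(2\max_i|V_i|-\gamma\sqrt\mu\big)^+ .$$
Since $(x-c)^+\le x^2/(4c)$ for $c>0$, and $\sum_i\mathbb EV_i^2\le1$, the last term is at most $1/(\gamma\sqrt\mu)\to0$.

Pass to a further subsequence on which the covariance of $(V_1,\dots,V_j)$ converges. Since $q\to\infty$, each mixed moment eventually equals its value for fully independent $U_k$. In the independent case, the centred summands are bounded by $\mu^{-1/2}$ and have bounded total variance, so every cumulant of order at least 3 tends to zero.

Hence $(V_1,\dots,V_j)$ converges in law to a centred Gaussian vector $G$. The second moments are bounded, so the expected maximum converges too. By (6), for $i\ne i'$,
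$$\mathbb E(G_i-G_{i'})^2\le\frac2j=\mathbb E\Big(\frac{Z_i-Z_{i'}}{\sqrt j}\Big)^2 .$$
The Sudakov–Fernique inequality says that, among centred Gaussian vectors, smaller increment variances give a smaller expected maximum. Thus
$$\limsup\sqrt\mu\,\Delta\le\mathbb E\max_{i\le j}G_i\le e_j/\sqrt j .$$
By Lemma 6 this is at most $\kappa$. For two-valued $f$ we have $j\le2$, so it is at most $1/\sqrt{2\pi}$.

### Key length

The optimal advantages are nonincreasing in $K$, because adding a random new element to $S$ turns the channel (3) for $K$ into the channel for $K+1$. Apply the asymptotics at $K=\lceil(1\pm\delta)\kappa^2N/(T\varepsilon^2)\rceil$, and then let $\delta\to0$. The two-valued case is the same, with $1/(2\pi)$ in place of $\kappa^2$. ∎

## 7. Proof of Theorem 5

A quantum eavesdropper cannot try every key, so the list argument is unavailable. We replace it with an estimate in the style of the noncommutative Khintchine inequality [18], which we prove directly. In this section, $N$ and $T$ are the parameters of the following lemma.

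**Lemma 7.** For each $k\in[K]$, let $\omega_{k,1},\dots,\omega_{k,N}$ be perfectly distinguishable states. Put $\omega_m=K^{-1}\sum_k\omega_{k,m}$ and $\omega_A=|A|^{-1}\sum_{m\in A}\omega_m$. For every integer $1\le T\le N/2$, there are $T$-sets $A,B\subseteq[N]$ with
$$\|\omega_A-\omega_B\|_1\ge\frac1{8\beta}-\frac2{\sqrt T},\qquad \beta=\sqrt{1+2KT/N}.$$

*Proof.* Let $(P_{k,m})_m$ be a measurement with $\operatorname{tr}(\omega_{k,m}P_{k,m})=1$. Define
$$P_m=\sum_kP_{k,m},\qquad Q_m=P_m(I+P_m)^{-1}.$$
Then $0\le Q_m\le I$ and $\sum_mQ_m^2\le\sum_mP_m=KI$. The function $x/(1+x)$ is operator monotone, so for every $k$,
$$Q_m\ge P_{k,m}(I+P_{k,m})^{-1}\ge P_{k,m}/2 .$$
Hence $\operatorname{tr}(\omega_mQ_m)\ge1/2$.

Let $\xi_1,\dots,\xi_N$ be independent. Each takes the values $+1$ and $-1$ with probability $T/N$ apiece, and is 0 otherwise. Put $H=\sum_m\xi_mQ_m$ and $\theta=1/(4\beta)$. We use the contraction $\sin(\theta H)$ as a test operator.

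Fix $m$. For $x\in[-1,1]$, let $H_x$ be $H$ with $\xi_m$ replaced by $x$. Independence gives $\mathbb EH_x^2\le\beta^2I$. By Duhamel's formula,
$$\frac d{dx}\operatorname{tr}\big(\omega_m\sin\theta H_x\big)=\theta\,\operatorname{Re}\int_0^1\operatorname{tr}(\omega_mUQ_mV)\,du,$$
where $U=e^{iu\theta H_x}$ and $V=e^{i(1-u)\theta H_x}$.

Write $UQ_mV-Q_m=(U-I)Q_mV+Q_m(V-I)$. Cauchy–Schwarz and the bound $|e^{ia}-1|\le|a|$ give
$$\big|\operatorname{tr}\omega_m(UQ_mV-Q_m)\big|\le\|\omega_m^{1/2}(U-I)\|_2+\|(V-I)\omega_m^{1/2}\|_2\le\theta\sqrt{\operatorname{tr}(\omega_mH_x^2)} .$$
The expected derivative is therefore at least $\theta(\tfrac12-\theta\beta)=1/(16\beta)$. Integrating over $x\in[-1,1]$,
$$\mathbb E\big[\xi_m\operatorname{tr}(\omega_m\sin\theta H)\big]=\frac TN\,\mathbb E\operatorname{tr}\big(\omega_m(\sin\theta H_1-\sin\theta H_{-1})\big)\ge\frac T{8\beta N}.$$
Summing over $m$ gives $\mathbb E\|\sum_m\xi_m\omega_m\|_1\ge T/(8\beta)$.

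The sizes of $\{m:\xi_m=1\}$ and $\{m:\xi_m=-1\}$ each have mean $T$ and variance at most $T$. Add or remove elements to turn them into $T$-sets $A$ and $B$. This takes at most $2\sqrt T$ changes in expectation, and each change alters the trace norm by at most 1. Dividing by $T$ proves the lemma. ∎

*Proof of Theorem 5.* The claim is trivial for $n\le6$, so assume $n\ge7$. Put
$$N=4^n,\qquad T=\max\{\lceil2^{n+t}\rceil,\ 2^{12}\}\le N/2 .$$
Let $\Psi_1,\dots,\Psi_N$ be the projectors onto the Bell basis of two $n$-qubit registers $X$ and $Y$. Put $\omega_{k,m}=(\mathcal E_k\otimes\mathrm{id})(\Psi_m)$. For each $k$ these states are perfectly distinguishable, by decrypting and then measuring in the Bell basis.

For any $T$-set $A$, the state $T^{-1}\sum_{m\in A}\Psi_m$ is at most $T^{-1}I\le2^{-t}I\otimes(I/2^n)$. It therefore has conditional min-entropy at least $t$. Its $Y$-marginal is $I/2^n$ for every $A$. Indistinguishability thus gives $\|\omega_A-\omega_B\|_1\le2\varepsilon$ for all $T$-sets $A,B$.

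Let $\eta=\max\{\varepsilon,T^{-1/2}\}\le1/64$. Lemma 7 gives $4\eta\ge1/(8\beta)$, so $\beta^2\ge1/(1024\eta^2)\ge4$. Hence
$$\frac{KT}N=\frac{\beta^2-1}2\ge\frac38\beta^2\ge2^{-12}\eta^{-2},$$
that is, $K\ge2^{-12}N/\max\{T\varepsilon^2,1\}$.

Since $2^{12}\varepsilon^2\le1$ and $\lceil2^{n+t}\rceil\le2^{n+t+1}$, we have $\max\{T\varepsilon^2,1\}\le2\max\{2^{n+t}\varepsilon^2,1\}$. Therefore
$$K\ge2^{-13}\min\{2^{n-t}\varepsilon^{-2},\ 2^{2n}\}.\qquad∎$$
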